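# Zero-measure and absolutely continuous spectrum on finitely ramified graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a large class of finitely ramified graphs, we show that the spectrum agrees, up to a null set, with the absolutely continuous support of finitely many limiting spectral measures. We prove Krön's conjecture: the Julia set of a symmetrically self-similar graph of bounded geometry is a Cantor set unless the cell is a path. We also obtain zero-measure spectrum and spectral gaps for fractals with no known spectral decimation, including the pentagasket. In the other direction, we find absolutely continuous spectrum on every anisotropic Vicsek tree and on the four-ended Schreier graph of the Basilica group. As a by-product, every aperiodic minimal subshift of linear complexity has zero-measure Schrödinger spectrum.

## 1. Results

### 1.1 What was known

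For a symmetrically self-similar graph of bounded geometry, Krön [Kr] proved that the reciprocal spectrum of the simple random walk is the union of the Julia set $\mathcal J$ of a rational function $d$ and an at most countable set; see also [MT]. He showed that $\mathcal J$ is a real interval or a real Cantor set. He conjectured that it is an interval only when the cell graph is a path. Three related conjectures followed.

- Krön and Teufl [KT] found a log-periodic factor in the singularity of the Green function at $1$. They conjectured that it is constant only for paths.
- Hare, Steinhurst, Teplyaev and Zhou [HSTZ] proved that a fully symmetric fractal has *spectral gaps*, meaning $\limsup\lambda_{k+1}/\lambda_k>1$, exactly when its Julia set is totally disconnected. For post-critically finite (p.c.f.) fractals, their Conjecture 1 says that only the interval lacks gaps. Gaps are the key hypothesis in Strichartz's convergence theorem for Fourier series [St].
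- Kahane and Mishna [KM] conjectured that the Green function is differentially transcendental unless the cell is a path. They proved this for cells with two boundary points.

The Cantor property has been verified for particular families by computing $d$ [Te, Zh, K+]. With less symmetry, $d$ is replaced by Sabot's rational map in several variables [Sa], and much less is known. For the pentagasket, gaps were observed numerically [ASST]. For the Basilica group, many Schreier graphs have pure point spectrum [B+]. Bedford, Dang, Grigorchuk and Lyubich [BDGL] recently showed that its atomic density of states has a support of positive Lebesgue measure.

### 1.2 A general principle

Let $X$ be an infinite, connected, locally finite graph. Let $H$ be a bounded real symmetric matrix on $\ell^2(X)$ with $H_{xy}=0$ unless $x=y$ or $x\sim y$.

For $x\in F\subset X$, the *star* $\Omega(x)$ consists of $x$ and the components of $X\setminus F$ adjacent to $x$. Its boundary $\partial\Omega(x)\subset F\setminus\{x\}$ consists of the outside vertices adjacent to it. Two stars have the same *type* if some bijection matches their centres, their boundaries, and the entries $H_{uv}$ with $u\in\Omega$ and $v\in\Omega\cup\partial\Omega$.

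Call $H$ *boundedly ramified* if there are $D<\infty$ and nonempty sets $F_n\subset X$ such that:

1. the components of $X\setminus F_n$ are finite;
2. the least distance $\ell_n$ between distinct points of $F_n$ tends to infinity;
3. for each $n$ there are at most $D$ types of stars, each with at most $D$ boundary points.

No symmetry or exact self-similarity is assumed.

**Theorem A.** *Let $H$ be boundedly ramified. There are $D$ measures, each a subsequential weak limit of spectral measures of $H$ at points $x_n\in F_n$, whose sum has absolutely continuous part equivalent to Lebesgue measure on $\sigma(H)$.*

**Corollary 1.** *Let $V:\mathbb Z\to\mathbb R$ be finitely valued, uniformly recurrent and not periodic. Suppose that for some $D$ and every $n$, $V$ is a concatenation of at most $D$ different words, each of length at least $n$. Then the operator $u\mapsto u(\cdot+1)+u(\cdot-1)+Vu$ has spectrum of measure zero. The hypothesis holds if the number $p(n)$ of factors of length $n$ satisfies $\liminf p(n)/n<\infty$.*

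The standard general criterion is Boshernitzan's condition, used by Damanik and Lenz [DL]. It forces unique ergodicity, and it covers almost all circle-map potentials and almost all Arnoux–Rauzy subshifts. Corollary 1 covers all of them, as well as all aperiodic codings of minimal interval exchanges.

### 1.3 Symmetric fractals

A *rule* consists of $V_0=\{1,\dots,K\}$ with $K\ge2$, a finite set $V_1\supset V_0$, and distinct injections $\psi_1,\dots,\psi_N:V_0\to V_1$. Their images, called *cells*, must cover $V_1$ and form a connected hypergraph. For $i\in V_0$ we require that $\psi_i(i)=i$ and that $i$ lies in no other cell. The rule is a *path* if $K=2$ and the cells form a simple path from $1$ to $2$.

Gluing $N$ copies of $V_n$ along their boundaries according to the $\psi_j$ gives $V_{n+1}$, with boundary $V_0$. Thus $V_n$ is a union of $N^n$ cells. A *lattice* is an increasing union in which each $V_n$ is identified with one of its $N$ copies in $V_{n+1}$. Always choosing the first copy gives the *corner lattice* $V_\infty$, with corner $o=1$.

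A *symmetry* is a permutation $g$ of $V_1$ preserving $V_0$ such that $\psi\mapsto g\psi g^{-1}$ permutes the $\psi_j$. It acts on each $V_n$, and on $V_\infty$ if it fixes $1$. We consider two conditions on a group $\mathcal G$ of symmetries.

**(S)** $\mathcal G$ is doubly transitive on $V_0$, and the rule is not a path.

**(O)** $\mathcal G$ is transitive on $V_0$. Moreover, some finite family $U$ of cells of $V_\infty$ contains the corner cell, is invariant under the stabilizer $\mathcal G_1$, and meets the remaining cells in a single $\mathcal G_1$-orbit $O$ with $|O|\ge2$.

Every polygasket satisfies (O). Here $N=K\ge3$, $4\nmid K$, and $\psi_i(i+k)=\psi_{i+1}(i+1-k)$, with $k=\lceil K/4\rceil$ and indices modulo $K$. Take $\mathcal G$ dihedral and let $U$ consist of the corner cell. The pentagasket is the case $K=5$.

A *seed* is a real symmetric matrix $\mathfrak a$ and a positive diagonal matrix $\mathfrak b$ on a finite set containing $V_0$. Both must be invariant under an action of $\mathcal G$ extending its action on $V_0$. Placing a seed on every cell of a lattice and summing gives an operator $\mathfrak b^{-1}\mathfrak a$, self-adjoint on $\ell^2(\mathfrak b)$. The simple random walk is an example.

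**Theorem B.** *Assume (S) or (O).*

*(i) For every seed and every lattice, the spectrum has Lebesgue measure zero.*

*(ii) Consider a p.c.f. fractal with this rule. Give it a $\mathcal G$-invariant harmonic structure with equal weights $r<1$, and the self-similar measure with equal weights [Ki]. Put $\rho=N/r$, and let $\lambda_k$ be the positive Dirichlet or Neumann eigenvalues. Then the closure of $\{\log\lambda_k\}$ in $\mathbb R/(\log\rho)\mathbb Z$ has measure zero. In particular, there are spectral gaps.*

This proves the p.c.f. case of [HSTZ, Conjecture 1], and gives gaps on all polygaskets. The same argument settles the other three conjectures of §1.1.

**Corollary 2.** *Let $X$ be symmetrically self-similar with bounded geometry in the sense of [Kr], and suppose its cell graph is not a path.*

*(a) The spectrum and $\mathcal J$ have measure zero. Hence $\mathcal J$ is a Cantor set.*

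*If $X$ has an origin vertex $o$ and $G(z)=G(o,o|z)$, then also:*

*(b) There are no $C>0$ and $0<\gamma<1$ with $G(z)\sim C(1-z)^{-\gamma}$ as $z\uparrow1$. Thus the Krön–Teufl periodic factor is not constant.*

*(c) $G$ is differentially transcendental over $\mathbb C(z)$.*

### 1.4 Absolutely continuous spectrum

The *Vicsek tree* is the subgraph of $\mathbb Z^2$ induced on $\mathcal V=\bigcup\mathcal V_n$, where $\mathcal V_0=\{0\}$ and $\mathcal V_{n+1}=\mathcal V_n+3^n\{0,\pm e_1,\pm e_2\}$. Let $\Delta_{a,b}$ be its Laplacian on $\ell^2(\mathcal V)$, with conductance $a>0$ on horizontal edges and $b>0$ on vertical edges.

Next define graphs $Y_n$ with two terminals. Both $Y_{-1}$ and $Y_0$ are single edges, of different colours. To form $Y_{n+1}$, put two copies of $Y_{n-1}$ in series and glue both terminals of a copy of $Y_n$ to the middle vertex. Gluing all four terminals of $Y_n$ and $Y_{n-1}$ to one root gives the $n$th Schreier graph of the Basilica group. These rooted graphs converge to its four-ended Schreier graph $\mathcal B$ [DDMN].

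**Theorem C.** *Let $H$ be either $\Delta_{a,b}$ with $a\ne b$, or the simple random walk operator on $\mathcal B$. Then $\sigma(H)$ has positive measure. The absolutely continuous part of the spectral measure at the root is equivalent to Lebesgue measure on $\sigma(H)$.*

For $a=b$ the spectrum has measure zero, so arbitrarily small anisotropy changes the spectral type. For $\mathcal B$, positive measure is due to [BDGL]. We reprove it, and the new assertion is absolute continuity.

We do not treat every nested fractal: for example, we have not verified (O) for the Lindstrøm snowflake. We also leave open the non-p.c.f. part of the conjecture in [HSTZ].

## 2. Preliminaries

A bounded operator $L$ is *sectorial* if $\operatorname{Re}(e^{i\theta}L)\ge\epsilon$ for some real $\theta$ and $\epsilon>0$. Its Schur complement onto any subset of coordinates satisfies the same inequality. The inverse of this Schur complement is the compression of $L^{-1}$.

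A *Herglotz function* is a holomorphic map $\mathbb C^+\to\mathbb C^+$. Its boundary values are finite and nonzero almost everywhere. Put $c(w)=(w-i)/(w+i)$, and note that $c(-\bar w)=\overline{c(w)}$.

Let $\mathbb P_z$ be harmonic measure on $\mathbb R$ seen from $z\in\mathbb C^+$. Thus $\mathbb E_z\Phi=\Phi(z)$ for bounded harmonic $\Phi$. Convergence "in measure" refers to $\mathbb P_i$. The next lemma is classical.

**Lemma 1.** *Let $f$ and $f_n$ be Herglotz functions.*

*(a) If $f$ is real a.e., then $\mathbb P_z(|f|>L)\le2|f(z)|/L$.*

*(b) If $f_n\to f$ pointwise on $\mathbb C^+$, then $f_n\to f$ in measure on the set where $f$ is real.*

*Proof.* (a) We have $|c(f)|=1$ a.e. and $\mathbb E_zc(f)^j=c(f(z))^j$ for $j\ge0$. So the law of $f$ under $\mathbb P_z$ is the Cauchy law $\mathbb P_{f(z)}$, which satisfies the bound.

(b) Poisson kernels span a dense subspace of $L^1(\mathbb R)$, so $c(f_n)\to c(f)$ weak-$*$. Where $f$ is real,
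$$|c(f_n)-c(f)|^2\le2-2\operatorname{Re}\big(c(f_n)\overline{c(f)}\big).$$
The integral of the right side over that set tends to zero. ∎

## 3. Proof of Theorem A and Corollary 1

Let $\Sigma_n(z)$ be the Schur complement of $H-z$ onto $\ell^2(F_n)$. Its row at $x$ is supported on $\{x\}\cup\partial\Omega(x)$. The entries of that row are real rational functions determined by the type of the star.

**Lemma 2.** *Suppose the spectral measures of $H$ at $x_n\in F_n$ converge weakly to $\nu$. Put $g(z)=\int(t-z)^{-1}d\nu(t)$. On the set where $g$ is real,*
$$\Sigma_n(x_n,x_n)\to1/g,\qquad\sum_{y\ne x_n}|\Sigma_n(x_n,y)|\to0\qquad\text{in measure.}$$

*Proof.* Choose any $y_n\in\partial\Omega(x_n)$. Let $H_n$ and $h_n$ be the restrictions of $H$ and $H\delta_{y_n}$ to $\Omega(x_n)$. With $G_n=(H_n-z)^{-1}$, put
$$f_n=\langle\delta_{x_n},G_n\delta_{x_n}\rangle,\qquad p_n=\langle\delta_{x_n},G_nh_n\rangle,\qquad k_n=\langle h_n,G_nh_n\rangle .$$
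Block inversion gives $\Sigma_n(x_n,x_n)=1/f_n$ and $\Sigma_n(x_n,y_n)=p_n/f_n$.

The star contains the ball of radius $\ell_n-1$ about $x_n$. Also $\|h_n\|\le\|H\|$, and $h_n$ is supported at distance at least $\ell_n-1$ from $x_n$. Expanding at $z=\infty$ and using Vitali's theorem, we get $f_n\to g$ and $p_n\to0$ on $\mathbb C^+$.

The function $f_n-p_n^2/(k_n+i)$ is Herglotz, being a Schur complement of a matrix with positive definite imaginary part. It too converges to $g$. Applying Lemma 1(b) to both sequences gives
$$f_n\to g,\qquad p_n^2/(k_n+i)\to0$$
in measure where $g$ is real. By Lemma 1(a), $k_n$ is bounded in measure. Hence $p_n\to0$ in measure on that set. There are at most $D$ boundary points, so the lemma follows. ∎

*Proof of Theorem A.* Choose $x_{n,1},\dots,x_{n,D}\in F_n$ representing all types. Pass to a subsequence along which their spectral measures converge to $\nu_1,\dots,\nu_D$. These measures are supported on $\sigma(H)$. It remains to show that almost every $E$ at which all their densities vanish lies outside $\sigma(H)$.

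At almost every such $E$, all their Stieltjes transforms are real. By Lemma 2, for almost every such $E$ there is an $n$ with
$$\sum_{y\ne x}|\Sigma_n(x,y;E)|<\tfrac12|\Sigma_n(x,x;E)|\qquad\text{for all }x\in F_n .$$
The diagonal entries take finitely many values, all nonzero. Let $W$ be the diagonal matrix of their moduli. By the Schur test, the off-diagonal part of $W^{-1/2}\Sigma_nW^{-1/2}$ has norm at most $1/2$. So $\Sigma_n(E)$ is invertible.

The restriction of $H$ to $X\setminus F_n$ is a direct sum of finite matrices of finitely many types. After discarding countably many $E$, the restriction of $H-E$ is therefore boundedly invertible for every $n$. Hence $H-E$ is invertible. ∎

*Proof of Corollary 1.* Let $F_n$ be the set of initial positions of the words. There are at most $D^2$ types of stars. The measures in Theorem A are spectral measures for potentials in the orbit closure of $V$. By minimality, no such potential is eventually periodic in either direction. Remling [R, Theorem 1.1] proved that a finitely valued half-line potential with absolutely continuous spectrum is eventually periodic. So all these measures are singular, and the spectrum is null.

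Now suppose $\liminf p(n)/n<\infty$. Then for some integer $C$, we have $p(n+1)-p(n)\le C$ for infinitely many $n$. For such $n$, call a factor of length $n$ *special* if it has more than one right extension. There are between $1$ and $C$ special factors.

Cut $V$ after each occurrence of a special factor. A piece is determined by its first letter and the special factor preceding it, so there are boundedly many different pieces. The least distance $g_n$ between two occurrences of one factor of length $n$ tends to infinity, since the orbit closure has no periodic point. Among any $C+1$ consecutive cuts, two come from the same factor. So among any $C$ consecutive pieces, one has length at least $g_n/C$.

Keep only the cuts ending such long pieces. This produces boundedly many words, each of length at least $g_n/C$. ∎

## 4. Rigidity

Fix a rule. For a complex symmetric $K\times K$ matrix $M$ and a family $U$ of cells, let $L_U(M)$ be the sum of one copy of $M$ on each cell. Sabot's renormalization map $T(M)$ is the Schur complement of $L_{V_1}(M)$ onto $V_0$. It is real rational and homogeneous of degree one. The iterate $T^n(M)$ is the Schur complement of $L_{V_n}(M)$ onto its boundary.

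**Lemma 3.** *On sectorial matrices, $T^n(M)$ converges locally uniformly to a diagonal matrix. Its first entry $\varphi(M)$ satisfies $1/\varphi(M)=L_{V_\infty}(M)^{-1}(o,o)$.*

*Proof.* Every vertex lies in between $1$ and $N$ cells. So if $\operatorname{Re}(e^{i\theta}M)\ge\epsilon$, then $L=L_{V_n}(M)$ satisfies the same inequality, and $\|L\|\le N\|M\|$. For small $t>0$ we have $\|1-te^{i\theta}L\|\le1-t\epsilon/2$, uniformly in $n\le\infty$. Expand $L^{-1}$ in the corresponding Neumann series. The neighbourhoods of each boundary point of $V_n$ stabilize, and distinct boundary points are at least $2^n$ cells apart. Hence $T^n(M)^{-1}$ converges locally uniformly to a diagonal matrix with first entry $L_{V_\infty}(M)^{-1}(o,o)$. The diagonal entries are nonzero by sectoriality. ∎

Thus $\varphi$ is holomorphic, homogeneous of degree one, and real on real definite matrices. It satisfies $\varphi(I)=1$ and $\varphi\circ T=\varphi$. Also, $\operatorname{Re}(e^{i\theta}M)>0$ implies $\operatorname{Re}(e^{i\theta}\varphi(M))>0$.

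Let $\Pi$ be the orthogonal projection of $\mathbb C^K$ onto the constants.

**Proposition 4.** *Let $M_0(z)$ be a symmetric matrix function, meromorphic on $\mathbb C$ and real on $\mathbb R$, with $\operatorname{Im}M_0>0$ on $\mathbb C^+$. Assume one of the following.*

- *(S′) $M_0$ takes values in the plane spanned by $I$ and $\Pi$, the map $T$ preserves this plane, and the rule is not a path.*
- *(O) holds and $M_0$ is $\mathcal G$-invariant.*

*Put $M_n=T^n\circ M_0$ and $m=\varphi\circ M_0$. Then the Herglotz function $m$ is real a.e., and $M_n\to mI$ in measure.*

Condition (S), together with invariance of $M_0$, implies (S′).

*Proof.* In both cases the diagonal limit in Lemma 3 is scalar. So $M_n\to mI$ on $\mathbb C^+$, and $m=\varphi\circ M_n$ for every $n$. Once $m$ is known to be real a.e., the last assertion follows by applying Lemma 1(b) to $v^TM_nv$ for real vectors $v$.

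Suppose that $\operatorname{Im}m>0$ on a set of positive measure. Choose a Lebesgue point $E_0$ of $c(m)$ in this set, and put $\mu=m(E_0)\in\mathbb C^+$. Multiplying $M_0$ by a positive constant, we may assume $|\mu|=1$.

Let $z_n=E_0+i\eta_n$, and write $\mathbb P_n=\mathbb P_{z_n}$. If $\eta_n\to0$ slowly enough, then
$$M_n(z_n)\to\mu I,\qquad m\to\mu\ \text{ in }\mathbb P_n\text{-probability}.\tag{1}$$
We derive a contradiction in each case.

### Case (S′)

Write $(q,q')$ for $q\Pi+q'(I-\Pi)$, and let $M_n=(q_n,q_n')$.

*Step 1: $\varphi$ is the geometric mean.* For $\operatorname{Re}\xi>0$ put $k(\xi)=\varphi(\xi,1/\xi)$. Then $\operatorname{Re}k>0$ and $k(1)=1$. So
$$\vartheta(y)=\arg k\Big(\frac{1+y}{1-y}\Big)$$
is a bounded harmonic function on the unit disc with $\vartheta(0)=0$.

Using principal square roots, put $\xi_n=\sqrt{q_n}/\sqrt{q_n'}$ and $y_n=(\xi_n-1)/(\xi_n+1)$. Then $y_n$ maps $\mathbb C^+$ into the disc, and $y_n(z_n)\to0$. Homogeneity gives
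$$\arg m=\tfrac12(\arg q_n+\arg q_n')+\vartheta(y_n).\tag{2}$$

If $q_n(E)q_n'(E)>0$, then $M_n(E)$ is definite, so $m(E)$ is real. By (1), therefore, $q_nq_n'<0$ with probability tending to one. On this event $|y_n|=1$, and (2) reads $\vartheta(y_n)=\arg m-\pi/2$. So $\vartheta(y_n)$ converges in probability to a constant. This constant is zero, because the mean $\vartheta(y_n(z_n))$ tends to zero. Thus $\mathbb E_n\vartheta(y_n)^2\to0$.

On the other hand, we claim that
$$\mathbb E_n|h(y_n)|^2\to\|h\|_2^2\tag{3}$$
for every bounded harmonic $h$ on the disc, where the norm is taken on the normalized circle. For harmonic polynomials this holds because $\mathbb E_ny_n^j=y_n(z_n)^j\to0$ for $j\ge1$, while $\mathbb P_n(|y_n|=1)\to1$. In general, $|h|^2$ is dominated by the Poisson integral of its boundary values. This gives $\mathbb E_n|h(y_n)|^2\le3\|h\|_2^2$ whenever $|y_n(z_n)|\le1/2$. So (3) follows by $L^2$ approximation.

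We conclude that $\vartheta=0$ and $k=1$. Hence $\varphi(q,q')=\sqrt{qq'}$ for $q,q'>0$.

*Step 2: the rule is a path.* Write $T(q,1)=(\tilde q,\tilde q')$. Since $\varphi\circ T=\varphi$, we have $\tilde q\tilde q'=q$. Both functions are regular at $q=0$, by connectedness. Moreover,
$$K\tilde q=\min\{u^TL_{V_1}(q,1)u:\ u=1\text{ on }V_0\}.$$
At $q=0$ the minimizer is the constant $1$, so $\tilde q=Nq+O(q^2)$. It follows that
$$T(I-\Pi)=N^{-1}(I-\Pi).$$

In the electrical network $I-\Pi$, any two vertices have effective resistance $2$. So in $V_1$ any two boundary points have effective resistance $2N$. A chain of $\ell$ cells joining them bounds this resistance by $2\ell$. Hence every such chain has at least $N$ cells.

A shortest chain from $1$ to $2$ therefore uses each cell exactly once, and it ends with cell $2$. If $K\ge3$, it reaches cell $3$ earlier, giving a chain from $1$ to $3$ with fewer than $N$ cells. So $K=2$ and the rule is a path, a contradiction.

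### Case (O)

For invariant sectorial $M$, the solution of $L_{V_\infty}(M)u=\delta_o$ is $\mathcal G_1$-invariant, hence constant on $O$. We may therefore merge $O$ into one vertex $\omega$ without changing $\varphi(M)$.

Let $p\ge2$ be the number of incidences between points of $O$ and cells of $U$. Let $\kappa p>0$ be the corresponding number for the other cells.

Take the Schur complement of the merged operator $L_U(M)$ onto $\{o,\omega\}$, and divide its second row and column by $\sqrt p$. Call the result
$$\Lambda=\begin{pmatrix}A&B\\B&C\end{pmatrix}.$$
Let $pR$ be the Schur complement onto $\omega$ of the merged operator of the remaining cells. Then
$$\varphi(M)=A-\frac{B^2}{C+R}.\tag{4}$$
Both $\Lambda$ and $R$ are continuous in $M$. At $M=\mu I$ they equal $\mu I$ and $\kappa\mu$.

From now on substitute $M=M_n(z)$, and suppress $n$. Then $A$ and $R$ are Herglotz functions, and $\Lambda$ is meromorphic and real on $\mathbb R$.

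*Step 1: the network $U$ becomes reflectionless.* This step adapts an idea of Breimesser–Pearson [BP] and Remling [R]. Put
$$R'=C-\frac{B^2}{A-\bar\mu}.$$
This is a Schur complement of $\Lambda+\operatorname{diag}(-\bar\mu,0)$, so it is Herglotz. By (1), $R(z_n)\to\kappa\mu$ and $R'(z_n)\to\mu$.

At almost every real point with $\operatorname{Im}m>0$, equation (4) forces $B\ne0$. There the map $w\mapsto-C+B^2/(A-w)$ is a hyperbolic isometry of $\mathbb C^+$. It sends $m$ to $R$ and $\mu$ to $-\overline{R'}$. So (1) gives
$$c(R)-\overline{c(R')}\to0\quad\text{in probability}.$$
Taking expectations yields $c(\kappa\mu)=c(-\bar\mu)$. Hence $\kappa=1$ and $\mu=i$. Consequently
$$\mathbb E_n|c(R')|^2=\mathbb E_n[c(R)c(R')]+o(1)=c(R(z_n))\,c(R'(z_n))+o(1)\to0.$$
Thus
$$R'-i=\frac{\det\Lambda+1+i(C-A)}{A+i}\to0\quad\text{in probability}.$$
By Lemma 1(a), $A$ is bounded in probability. So $\det\Lambda\to-1$ and $A-C\to0$ in probability.

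Put $v_\pm=(1,\pm1)^T/\sqrt2$ and $X_\pm=-v_\pm^T\Lambda^{-1}v_\pm$. These are Herglotz functions, real on $\mathbb R$, and
$$X_+X_-=\frac{(A-C)^2+4\det\Lambda}{4(\det\Lambda)^2}\to-1\quad\text{in probability}.$$
The holomorphic function
$$\Phi=c(X_+)+c(X_-)=\frac{2(X_+X_-+1)}{(X_++i)(X_-+i)}$$
is bounded by $2$. Therefore
$$\mathbb E_n|\Phi|\to0.\tag{5}$$

*Step 2: the constant mode forces reflection.* By transitivity, $M_n\mathbf 1=q\mathbf 1$ for a meromorphic Herglotz function $q$, real on $\mathbb R$. Put $g=-1/q$, so that $g(z_n)\to i$. We claim that on $\mathbb C^+$
$$\operatorname{Im}X_\pm\ge\gamma\operatorname{Im}g,\qquad\gamma=\frac{(\sqrt p-1)^2}{2K|U|}>0.\tag{6}$$

Let $L$ be the merged operator of $U$. Put $f=(\delta_o\pm\sqrt p\,\delta_\omega)/\sqrt2$ and $u=L^{-1}f$. Then $X_\pm=-f^Tu$. Writing $u_e\in\mathbb C^K$ for the values of $u$ on the cell $e$, we obtain
$$\operatorname{Im}X_\pm=\sum_{e\in U}u_e^*(\operatorname{Im}M_n)u_e\ge\frac{\operatorname{Im}q}{K}\sum_{e\in U}|\mathbf 1^Tu_e|^2.$$
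Summing the equations $Lu=f$ gives
$$q\sum_{e\in U}\mathbf 1^Tu_e=\frac{1\pm\sqrt p}{\sqrt2}.$$
The Cauchy–Schwarz inequality now proves (6).

Set $t=4/\gamma$, and let $h(z)=\mathbb E_z|\Phi|\ge|\Phi(z)|$. Where $\operatorname{Im}g\ge t$, inequality (6) gives
$$|c(X_\pm)-1|=\frac2{|X_\pm+i|}\le\frac25,$$
so $h\ge1$ there.

On the open set $\{\operatorname{Im}g<t\}$, the function $t^{-1}\operatorname{Im}g-h$ is bounded and harmonic. Its upper limit is at most zero at every boundary point, except possibly at $\infty$ and the poles of $g$. These exceptions are countable, so the extended maximum principle shows that the function is nonpositive. Hence
$$\mathbb E_n|\Phi|=h(z_n)\ge\min\{1,\ t^{-1}\operatorname{Im}g(z_n)\}\to\min\{1,1/t\}>0.$$
This contradicts (5). ∎

## 5. Proof of Theorem B and Corollary 2

*Proof of Theorem B(i).* Let $M_0(z)$ be the Schur complement of the seed matrix $z\mathfrak b-\mathfrak a$ onto $V_0$. Proposition 4 applies. Since $m\ne0$ a.e., for almost every $E$ some $M_n(E)$ is definite. We may also assume that $E$ is not a Dirichlet eigenvalue of any of the finite blocks $V_n$ with their seeds.

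The lattice is a union of copies of $V_n$ that meet only at boundary points. The Schur complement of $E\mathfrak b-\mathfrak a$ onto all these boundary points is a sum of copies of $M_n(E)$. It is uniformly definite, hence invertible. So $E$ is not in the spectrum. ∎

*Proof of Theorem B(ii).* Let $\mathcal E$ be the energy form. For $z$ outside the Dirichlet spectrum, let $u$ solve $-\Delta u=zu$ with boundary values $v$. Define $M_0$ by
$$v^TM_0(z)v=z\int u^2-\mathcal E(u,u).$$
This matrix is meromorphic, invariant and real on $\mathbb R$. By Green's formula, $\operatorname{Im}v^*M_0v=\operatorname{Im}z\int|u|^2$. Self-similarity gives $M_n(z)=r^nM_0(\rho^nz)$.

Let $\mathcal U$ be the open set of $\lambda>0$ that are not Dirichlet eigenvalues and for which $M_0(\lambda)$ is definite. By Proposition 4, $\bigcup_{n\ge0}\rho^{-n}\mathcal U$ has full measure in $(0,\infty)$.

Suppose $u$ is a real Dirichlet or Neumann eigenfunction with eigenvalue $\rho^j\lambda$, where $\lambda\in\mathcal U$ and $j\ge0$. Let $v_w$ be its boundary values on the cells $w$ of level $j$. Then
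$$0=\rho^j\lambda\int u^2-\mathcal E(u,u)=r^{-j}\sum_wv_w^TM_0(\lambda)v_w .$$
So every $v_w$ vanishes. Since $\lambda$ is not a Dirichlet eigenvalue, $u=0$.

Thus, for each compact interval $I\subset\mathcal U$, only finitely many $\lambda_k$ lie in $\bigcup_{j\in\mathbb Z}\rho^jI$. So $\{\log\lambda_k\}$ has no accumulation point in an open subset of the circle of full measure. Its closure is therefore null. It misses an arc, and this gives spectral gaps. ∎

*Proof of Corollary 2.* (a) By [Kr, §3], the cell graph $\hat C$ is an edge-disjoint union of complete graphs on $K=\theta_X$ vertices. Bounded geometry means that each boundary vertex lies in exactly one of them [Kr, Lemma 5]. None of them contains two boundary vertices, by Krön's axiom (F1). So suitable labellings of these complete graphs define a rule.

Let $\mathsf A=K\Pi-I$ be the adjacency matrix of the complete graph. The matrix $L_{V_1}(\alpha I+\beta\mathsf A)$ is a combination of the degree and adjacency matrices of $\hat C$. Since $\operatorname{Aut}\hat C$ is doubly transitive on the boundary, $T$ preserves the plane spanned by $I$ and $\Pi$. The definitions of Krön's return function $f$ and transition function $d$ say that
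$$T\Big(I-\frac{z\,\mathsf A}{K-1}\Big)=\frac1{f(z)}\Big(I-\frac{d(z)\,\mathsf A}{K-1}\Big).$$

Apply case (S′) of Proposition 4 to $M_0(x)=xI-\mathsf A/(K-1)$. It gives $d^n(1/x)\to0$ in measure. So almost every real point lies in the basin of the attracting fixed point $0$ of $d$. As $\mathcal J$ is real, it has measure zero. The rest of (a) follows from Krön's results quoted in §1.1.

(b) We use $G=f\cdot(G\circ d)$, $d(1)=1$ and $\tau=d'(1)>1$ from [Kr]. Let $d^{-1}$ be the local inverse branch fixing $1$. By Koenigs' theorem, the limits
$$\chi(z)=\lim_n\tau^n(1-d^{-n}z),\qquad Q(z)=\prod_{j\ge1}\frac{f(d^{-j}z)}{f(1)}$$
are holomorphic near $1$ and real on $\mathbb R$. They satisfy $\chi(1)=0$, $\chi'(1)=-1$ and $Q(1)=1$.

Suppose $G(z)\sim C(1-z)^{-\gamma}$. For $z<1$ near $1$, let $n\to\infty$ in
$$G(d^{-n}z)=G(z)\prod_{j=1}^nf(d^{-j}z).$$
This gives $f(1)=\tau^\gamma$ and $GQ=C\chi^{-\gamma}$. Continuing through $\mathbb C^+$, we find that $G$ has non-real boundary values on an interval $(1,1+\epsilon)$. This contradicts (a).

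(c) By a theorem of Di Vizio, Fernandes and Mishna [DFM], applied to this functional equation in [KM], either $G$ is differentially transcendental or some power of $G$ is rational. In the latter case, the spectral measure at $o$ is absolutely continuous off a finite set. By (a) it is then finitely supported. So the vectors $P^n\delta_o$, where $P$ is the transition operator, span a finite-dimensional space. This is impossible on an infinite, connected, locally finite graph. ∎

## 6. Proof of Theorem C

For the Vicsek tree take $F_n=3^n\mathcal V$. The graph $\mathcal B$ is reproduced when its edges $Y_0$ and $Y_{-1}$ are replaced by $Y_n$ and $Y_{n-1}$ respectively. Let $F_n$ be the set of old vertices under this replacement.

In both cases $H$ is boundedly ramified. Moreover, each point of $F_n$ has a neighbourhood isomorphic to that of the root, with radius tending to infinity. So every measure in Theorem A equals the spectral measure $\nu$ at the root.

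It therefore suffices to prove that $\nu$ is not singular. By Lemma 2, it is enough to find off-diagonal entries of $\Sigma_n$ at the root that stay away from zero on a set of positive measure.

We will show that one coupling dies out so fast that a conserved quantity of the periodic chain survives. For the Basilica map, this corresponds to the attracting Chebyshev interval of [BDGL].

### 6.1 A persistence lemma

Call a sequence of functions $w_n$ on $\mathbb R$ *tame* if $\mathbb P_i(|w_n|>L)\le C/L$ for all $n$ and $L$. Finite linear combinations of tame sequences are tame.

We have $-\operatorname{Im}\Sigma_n(i)\ge1$ and $\|\Sigma_n(i)\|\le1+\|H\|+\|H\|^2$. Let $v_n$ be finitely supported real unit vectors, and put $w_n=\langle v_n,\Sigma_nv_n\rangle$. Applying Lemma 1(a) to $-w_n$ and $1/w_n$ shows that
$$w_n\text{ and }1/w_n\text{ are tame.}\tag{7}$$

**Lemma 5.** *Let $e_n$ and $\Theta_n$ be real rational functions, let $Z_n\ge2$ be tame, and let $k\ge1$. Assume that, almost everywhere on $\{|e_n|\le1\}$,*
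$$|e_{n+1}|\le Z_n^k\,e_n^2,\qquad|\Theta_{n+1}-\Theta_n|\le Z_n^k\,|e_n|.\tag{8}$$
*Assume also that for each small $\delta>0$ there are $n_0\le\log_2(1/\delta)$ and an interval of length $\delta$, inside a fixed bounded set, on which*
$$\Theta_{n_0}\le-2,\qquad|e_{n_0}|\le\delta^{6k}.$$
*Then for small $\delta$, there is a set of positive measure on which $\Theta_n\le-1$ for all $n\ge n_0$.*

*Proof.* Put $L_n=2^n\delta^{-2}$. Outside a subset of the interval of measure $O(\delta^2)$, we have $Z_n\le L_n$ for all $n$. There $|e_n|\le L_n^{-2k}$ for all $n\ge n_0$. This holds at $n_0$ because $L_{n_0}\le\delta^{-3}$, and it propagates because $L_n^{-3k}\le(2L_n)^{-2k}$. Hence
$$\sum_{n\ge n_0}|\Theta_{n+1}-\Theta_n|\le\sum_nL_n^{-k}\le2\delta^2<1.\qquad∎$$

### 6.2 The Vicsek tree

Assume $a>b$, and identify $F_n$ with $\mathcal V$. In each of the four directions, a vertex of $F_1$ has either a leaf or a path of three edges to the next vertex of $F_1$. Eliminating these and iterating gives $\Sigma_n(E)=\Delta_{a_n,b_n}+s_n$. Here $(a_0,b_0,s_0)=(a,b,-E)$ and
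$$a_{n+1}=\frac{a_n^3}{(a_n+s_n)(3a_n+s_n)},\qquad b_{n+1}=\frac{b_n^3}{(b_n+s_n)(3b_n+s_n)},$$
$$s_{n+1}=s_n+\frac{2a_ns_n}{a_n+s_n}+\eta_n,\qquad\eta_n=\frac{2b_ns_n}{b_n+s_n}.$$

The four factors in the denominators have the form (7). To see this, take $v_n$ to be the indicator of a leaf, or the normalized difference of the indicators of two adjacent vertices of degree two. So these factors, their reciprocals, and $a_n,b_n,s_n$ are tame.

Put $e_n=b_n$ and $\Theta_n=s_n(s_n+4a_n)$. The identity $s(3a+s)^2+4a^3=(s+a)^2(s+4a)$ gives
$$\Theta_{n+1}-\Theta_n=\eta_n(2s_{n+1}+4a_{n+1}-\eta_n).$$
Hence (8) holds.

Let $E=3a-\epsilon$ with $\epsilon\in[\delta,2\delta]$. As $\delta\to0$,
$$a_1\sim-\frac{a^2}{2\epsilon},\qquad b_1\to\frac{b^3}{3(3a-b)(a-b)}>0,\qquad s_1\to\frac{6ab}{3a-b}>0.$$
As long as $a_n<0<b_n$ and $0<s_n\le|a_n|/4$, the recursion gives
$$a_{n+1}\le a_n/3,\qquad3s_n\le s_{n+1}\le6s_n,\qquad0<b_{n+1}\le\min\{b_n/3,\ b_n^3/s_n^2\}.$$

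The ratio $s_n/|a_n|$ starts at $O(\delta)$ and grows by a factor of at most $18$ per step. So these conditions persist up to $n_0=\lfloor\frac12\log_{18}(1/\delta)\rfloor$. The product $s_n|a_n|$ does not decrease, so
$$\Theta_{n_0}\le-3s_1|a_1|\le-2.$$

After a bounded number $n_1$ of steps we have $b_n\le s_1/3$. Thereafter $b_n/s_1$ is at least cubed at each step, so $b_{n_0}\le s_1\exp(-3^{n_0-n_1})$. This is smaller than any fixed power of $\delta$.

Lemma 5 now gives a set of positive measure on which, for all large $n$,
$$(s_n+2a_n)^2-4a_n^2=\Theta_n\le-1.$$
There $|a_n|\ge1/2$, as required.

*Remark.* If $a=b$, the ratio $s_n/a_n$ evolves under the polynomial $x(x+3)(x+5)$. Both critical points escape, so the Julia set is a hyperbolic Cantor set of zero length. Thus $|s_n/a_n|\to\infty$ for almost every $E$, and the spectrum is null.

### 6.3 The Basilica graph

The form of $4(E-H)$ is the sum, over all edges and loops $xy$, of
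$$E\,u(x)^2+E\,u(y)^2-2u(x)u(y).$$
Write its Schur complement onto the terminals of $Y_n$ as $\begin{pmatrix}\alpha_n&-\beta_n\\-\beta_n&\alpha_n\end{pmatrix}$. Put $s_n=\alpha_n+\alpha_{n-1}$ and $t_n=s_n-\beta_n$. Eliminating the middle vertex of $Y_{n+1}$ gives
$$\beta_{n+1}=\frac{\beta_{n-1}^2}{2t_n},\qquad s_{n+1}=s_n-\beta_{n+1},\qquad s_0=2E,\quad\beta_{-1}=\beta_0=1.$$

In the matrix $-4\Sigma_n$, the entry $-\beta_n$ occurs off the diagonal at the root. The entries $2s_n$ and $2t_n$ occur on the diagonal, at the root and at a vertex with a loop respectively. So $s_n$, $t_n$, $1/t_n$ and $\beta_n$ are tame, by (7).

For $n=2j+1$, put $\Theta_j=s_n^2-\beta_n^2$ and $e_j=\beta_{n+1}$. Then $s_{n+1}=s_n-e_j$ and $t_{n+1}=s_n-2e_j$. The recursion yields
$$\Theta_{j+1}=s_{n+1}t_{n+2}=\Big(1+\frac{e_j}{t_{n+1}}\Big)\big(\Theta_j-3e_js_n+2e_j^2\big),\qquad e_{j+1}=\frac{e_j^2}{2t_{n+2}}.\tag{9}$$
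Hence (8) holds.

Let $E=(1+\epsilon)/2$. We claim that for each fixed $j$, as $\epsilon\downarrow0$,
$$s_{2j+1}\sim-\frac1{2^{j+1}\epsilon},\qquad\Theta_j\sim-\frac1\epsilon,\qquad e_j=O(\epsilon^{2^j}).$$
For $j=0$ this follows from $t_0=\epsilon$, $\beta_1=1/(2\epsilon)$, $t_1=1+\epsilon-1/\epsilon$ and $\Theta_0=s_0t_1$.

Suppose the claim holds for $j$. Then $s_{n+1}\sim t_{n+1}\sim s_n$. So (9) gives, in turn, $\Theta_{j+1}\sim-1/\epsilon$, $t_{n+2}\to2^{j+1}$ and $e_{j+1}=O(e_j^2)$. Finally, $s_{n+2}=(s_{n+1}+t_{n+2})/2\sim s_n/2$. This proves the claim.

Apply Lemma 5 with $\epsilon\in[2\delta,4\delta]$ and a fixed starting index $j$ satisfying $2^j>6k$. On a set of positive measure we get $\Theta_j\le-1$, and hence $|\beta_{2j+1}|\ge1$, for all large $j$. This completes the proof of Theorem C. ∎

## References

[ASST] B. Adams, S. A. Smith, R. Strichartz, A. Teplyaev, The spectrum of the Laplacian on the pentagasket, in *Fractals in Graz 2001*, Birkhäuser, 2003, 1–24.

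[B+] A. Brzoska, C. George, S. Jarvis, L. Rogers, A. Teplyaev, Spectral properties of graphs associated to the Basilica group, arXiv:1908.10505.

[BDGL] E. Bedford, N.-B. Dang, R. Grigorchuk, M. Lyubich, Spectrum of the basilica group and the associated real and complex 2D dynamics, arXiv:2610.31961.

[BP] S. Breimesser, D. Pearson, Asymptotic value distribution for solutions of the Schrödinger equation, *Math. Phys. Anal. Geom.* 3 (2000).

[DDMN] D. D'Angeli, A. Donno, M. Matter, T. Nagnibeda, Schreier graphs of the Basilica group, *J. Mod. Dyn.* 4 (2010).

[DFM] L. Di Vizio, G. Fernandes, M. Mishna, Inhomogeneous order 1 iterative functional equations with applications to combinatorics, 2023.

[DL] D. Damanik, D. Lenz, A condition of Boshernitzan and uniform convergence in the multiplicative ergodic theorem, *Duke Math. J.* 133 (2006); arXiv:math/0403190.

[HSTZ] K. Hare, B. Steinhurst, A. Teplyaev, D. Zhou, Disconnected Julia sets and gaps in the spectrum of Laplacians on symmetric finitely ramified fractals, *Math. Res. Lett.* 19 (2012); arXiv:1105.1747.

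[K+] D. Kelleher, N. Gupta, M. Margenot, J. Marsh, W. Oakley, A. Teplyaev, Gaps in the spectrum of the Laplacian on 3N-gaskets, arXiv:1408.4294.

[Ki] J. Kigami, *Analysis on Fractals*, Cambridge University Press, 2001.

[KM] Y. Kahane, M. Mishna, Differential transcendence and walks on self-similar graphs, arXiv:2411.19316.

[Kr] B. Krön, Green functions on self-similar graphs and bounds for the spectrum of the Laplacian, *Ann. Inst. Fourier* 52 (2002), 1875–1900; numbering as in arXiv:math/0202172.

[KT] B. Krön, E. Teufl, Asymptotics of the transition probabilities of the simple random walk on self-similar graphs, *Trans. Amer. Math. Soc.* 356 (2004).

[MT] L. Malozemov, A. Teplyaev, Self-similarity, operators and dynamics, *Math. Phys. Anal. Geom.* 6 (2003).

[R] C. Remling, The absolutely continuous spectrum of Jacobi matrices, *Ann. of Math.* 174 (2011).

[Sa] C. Sabot, Spectral properties of self-similar lattices and iteration of rational maps, *Mém. Soc. Math. Fr.* 92 (2003).

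[St] R. Strichartz, Laplacians on fractals with spectral gaps have nicer Fourier series, *Math. Res. Lett.* 12 (2005).

[Te] A. Teplyaev, Spectral analysis on infinite Sierpiński gaskets, *J. Funct. Anal.* 159 (1998).

[Zh] D. Zhou, Spectral analysis of Laplacians on the Vicsek set, *Pacific J. Math.* 241 (2009), 369–398.
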